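\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Haa}{\mathbb H}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Poisson-Voronoi percolation in hyperbolic space with small intensities: all dimensions and higher order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\ge2$ we determine the critical probability $p_c(\lambda)$ of Poisson-Voronoi percolation on $\Haa^d$, as the intensity $\lambda$ tends to zero, up to an error of $\lambda^3$ times a power of $\log(1/\lambda)$. It is asymptotic to the reciprocal of the expected number of facets of the typical cell, as conjectured by Hansen and M\"uller. In the plane,
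$p_c(\lambda)=\frac\pi3\lambda-\frac83\lambda^2\log(1/\lambda)+c_*\lambda^2+o(\lambda^2)$.
This solves a problem of theirs and disproves another of their conjectures.
\end{abstract}

\section{Introduction and statement of main results}

Let $\Zcal$ be a Poisson point process of intensity $\lambda$ on the hyperbolic space $\Haa^d$ of curvature $-1$, where $d\ge2$. Each point, together with its Voronoi cell, is independently coloured black with probability $p$ and white otherwise. Two points are \emph{adjacent} if their cells meet. \emph{Percolation} is the event that there is an infinite connected set of black points, and
\[
p_c(\lambda):=\inf\{p:\Pee_{\lambda,p}(\text{percolation})>0\}.
\]

Hansen and M\"uller \cite{HM} proved that $p_c(\lambda)=\frac\pi3\lambda+o(\lambda)$ as $\lambda\searrow0$ when $d=2$. They asked whether the next term is a constant times $\lambda^2$, and conjectured that $p_c(\lambda)>\frac\pi3\lambda$ for small $\lambda$. They also conjectured that, in every dimension, $p_c(\lambda)$ is asymptotic to the reciprocal of the expected number of facets of the typical cell. We settle all three questions.

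Add a fixed point $o$ to $\Zcal$. Let $D$ be the number of neighbours of $o$, which almost surely equals the number of facets of its cell. Let $Y$ be the number of ordered pairs of distinct neighbours of $o$ that are not adjacent to each other.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a constant $C$ such that, as $\lambda\searrow0$,
\[
\frac1{p_c(\lambda)}=\frac{\Ee Y}{\Ee D}+O\big(\lambda\log^C(1/\lambda)\big).
\]
\end{theorem}

Both $\Ee D$ and $\Ee Y/\Ee D$ have order $1/\lambda$, so this determines $p_c$ to within $O(\lambda^3\log^C(1/\lambda))$. Let $\omega_k=2\pi^{k/2}/\Gamma(k/2)$ be the area of the unit sphere of $\mathbb R^k$.

\begin{theorem}\label{thm:log}
For every $d\ge2$, as $\lambda\searrow0$,
\[
p_c(\lambda)=\frac{1-\gamma_d\,\lambda\log(1/\lambda)+O(\lambda)}{\Ee D},
\qquad\text{where }\gamma_d:=\frac{2^d\,\omega_{d-1}^2}{(d-1)^3\,\omega_d}.
\]
\end{theorem}

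\begin{theorem}\label{thm:plane}
For $d=2$, as $\lambda\searrow0$,
\[
p_c(\lambda)=\frac\pi3\lambda-\frac83\lambda^2\log(1/\lambda)+c_*\lambda^2+o(\lambda^2),
\]
where $c_*$ is the constant given by the explicit integral \eqref{eq:cstar}.
\end{theorem}

Theorem~\ref{thm:log} proves the conjecture for general $d$. By Theorem~\ref{thm:plane}, the second term in the plane is not of order $\lambda^2$, and $p_c(\lambda)<\frac\pi3\lambda$ for all small $\lambda$.

The mean $\Ee D$ is known in every dimension \cite{GKT}. In the plane, Isokawa's formula \cite{Iso} states that $\Ee D=6+3/(\pi\lambda)$. For $d=3$ the density of Voronoi vertices tends to $16\pi/35$ (see \cite{DT}), so Euler's relation and Theorem~\ref{thm:log} give $p_c(\lambda)\sim35\lambda/(32\pi)$.

\medskip
{\bf Related work.} The model was introduced in the plane by Benjamini and Schramm \cite{BS}, who proved that $0<p_c<1/2$ and that $p_c\to0$ as $\lambda\searrow0$. As $\lambda\to\infty$, the critical probability tends to its Euclidean value. This is due to Hansen and M\"uller \cite{HM1} for $d=2$ and to B\"uhler, Dembin, Radhakrishnan and Severo \cite{BDRS} in general. Li and Liu \cite{LL} proved that the phase transition is sharp. For $d\ge3$, Irlbeck and M\"uller \cite{IM} recently showed that the uniqueness threshold stays away from zero. They remark that even the statement $p_c\to0$ does not seem to have been worked out for $d\ge3$. As far as we know, \cite{HM} is the sharpest earlier result on $p_c$ at small intensity. For hyperbolic random connection models, whose edges are independent, Dickson \cite{Dickson} obtained asymptotics of the critical intensity using the lace expansion.

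\medskip
{\bf Sketch of the main ideas used in the proof.} We join two black points if they lie in a ball without white points. This does not change the clusters, and it makes the edges depend on the white points only. (A related white-only notion of adjacency appears in \cite{IM}.) After discarding very large balls, we count paths in which no two vertices at distance two are joined.

The edges of such a path are dependent, and it is hard to bound the probability of a long path directly. Instead we derive a renewal equation for the expected number of paths. Its coefficients are Boolean cumulants \cite{SpW}. A coupling shows that they vanish unless the path interacts with itself across every one of its inner vertices. We estimate this event using minimal covers by intervals, which are the laces of Brydges and Spencer \cite{BrSp}. It turns out that paths with one and two edges determine the growth rate up to a relative error of about $\lambda^2$.

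We then show that this growth rate locates $p_c$. As in \cite{HM}, the upper bound uses a Galton-Watson process, but here one generation is a long path rather than an edge. The lower bound uses a version of the linked sequences of chunks of \cite{HM}.

The logarithm comes from the variance of $D$. A Poisson point at distance $s$ from $o$ hides a proportion of about $e^{-(d-1)s/2}$ of the neighbours of $o$. Hence all unit intervals of distances, up to order $\log(1/\lambda)$, contribute equally to the variance.

\medskip
{\bf Structure of the paper.} Section~\ref{sec:prelim} fixes notation and collects tools. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:count}--\ref{sec:back}, Theorem~\ref{thm:log} in Section~\ref{sec:log}, and Theorem~\ref{thm:plane} in Section~\ref{sec:plane}. Section~\ref{sec:further} lists open questions.

\section{Notation and preliminaries}\label{sec:prelim}

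Throughout, $\lambda$ is sufficiently small and $\ell:=\log(1/\lambda)$. The positive constants $c,C$ depend only on $d$. The letter $L$ denotes a quantity of the form $\ell^C$. All three may change from line to line.

\subsection{Ingredients from hyperbolic geometry}

Put
\[
\rho:=(d-1)/2,\qquad \varphi(x,y):=e^{-\rho\dist(x,y)},\qquad |x|:=\dist(o,x).
\]
Integrals over points are with respect to hyperbolic volume. The open ball $B(x,t)$ has volume $V(t)\le Ce^{2\rho t}$, and $V(t)\ge ce^{2\rho t}$ for $t\ge1$. Hyperbolic balls are Euclidean balls in the Poincar\'e model. So a closed ball that contains two given points can be shrunk until both lie on its boundary.

\begin{lemma}
For all $x,y\in\Haa^d$ and $a,b\ge0$,
\begin{align}
\vol\big(B(x,a)\cap B(y,b)\big)&\le Ce^{\rho(a+b)}\varphi(x,y),\label{eq:lens}\\
\int_{B(x,a)}\varphi(x,z)\varphi(z,y)\dd z&\le C(1+a)^2\varphi(x,y),\label{eq:conv}\\
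\int_{B(x,a)}\varphi(z,y)\dd z&\le C(1+a)^2e^{\rho a}\varphi(x,y).\label{eq:avg}
\end{align}
\end{lemma}

\begin{proof}
Let $t=\dist(x,y)$. If $z\in B(y,b)$ is at distance $s$ from $x$, the cosine rule gives $2\sinh s\sinh t\sin^2(\frac12\angle zxy)\le\cosh b$. Hence $B(y,b)$ contains a proportion at most $Ce^{\rho(b-s-t)}$ of the sphere of radius $s$ about $x$. (When $\min(s,t)<1$ this is trivial, since $b\ge|s-t|$ if the proportion is positive.) Integrating over $s\le a$ gives \eqref{eq:lens}.

On that sphere $\dist(z,y)$ ranges over an interval of length at most $2s$. Splitting it into unit intervals shows that $\varphi(z,y)$ has average at most $C(1+s)e^{-\rho(s+t)}$ there. This gives \eqref{eq:conv}. Finally \eqref{eq:avg} follows because $1\le e^{\rho a}\varphi(x,z)$ on $B(x,a)$.
\end{proof}

We also use the Morse lemma \cite[Theorem III.H.1.7]{BH}: for every $R$ there is an $M$ such that every sequence $x_0,\dots,x_n$ with $|i-j|-2\le\dist(x_i,x_j)\le R|i-j|$ for all $i,j$ lies within distance $M$ of the geodesic segment $[x_0,x_n]$.

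\subsection{Hyperbolic Poisson point processes}

The black and white points form independent Poisson processes of intensities
\[
\beta:=p\lambda\qquad\text{and}\qquad\nu:=(1-p)\lambda .
\]
We always assume that $p\le\lambda\ell$, so that $\beta\le\lambda^2\ell$ and $\lambda/2\le\nu\le\lambda$.

We use three standard facts about a Poisson process $\mathcal P$ of intensity $\nu$; see \cite[Chapters 4, 19, 20]{LP}. The Mecke formula says that, for $g\ge0$, the sum of $g(x_1,\dots,x_k,\mathcal P\setminus\{x_1,\dots,x_k\})$ over $k$-tuples of distinct points of $\mathcal P$ has mean $\nu^k\int\Ee g(x_1,\dots,x_k,\mathcal P)\dd x_1\cdots\dd x_k$. Harris' inequality says that decreasing events are positively correlated. Lastly, if an event $E$ depends only on the points in a bounded set $\Lambda$, then
\begin{equation}\label{eq:russo}
\frac{\mathrm d}{\mathrm d\nu}\Pee(\mathcal P\in E)=\int_\Lambda\big(\Pee(\mathcal P\cup\{w\}\in E)-\Pee(\mathcal P\in E)\big)\dd w,\qquad
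\Big|\frac{\mathrm d^2}{\mathrm d\nu^2}\Pee(\mathcal P\in E)\Big|\le2\vol(\Lambda)^2 .
\end{equation}

\subsection{Hyperbolic Poisson-Voronoi tessellations}

Two points of $\Zcal$ are adjacent if and only if they lie on the boundary of an open ball that contains no point of $\Zcal$. Call an open ball \emph{free} if it contains no white point. Two points of $\Haa^d$ are \emph{linked} if they lie in the closure of a free ball.

Adjacent black points are linked. Conversely, if two black points are linked, then the segments from the centre of the free ball to these points are covered by black cells. Hence \emph{percolation occurs if and only if the graph of links between black points has an infinite component.}

Define $R$ by $\lambda e^{\rho R}=\ell^2$. A link is \emph{short} if the ball can be chosen with diameter at most $R$. Whether $x,y$ have a short link depends only on the white points in the set $\Lambda(x,y)$, the union of all closed balls of diameter at most $R$ that contain $x$ and $y$. This set is empty if $\dist(x,y)>R$. All its points are within distance $R$ of both $x$ and $y$, so \eqref{eq:lens} gives
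\begin{equation}\label{eq:volLambda}
\vol\Lambda(x,y)\le L\lambda^{-2}\varphi(x,y).
\end{equation}

Fix a maximal $1$-separated set $\mathcal N\subseteq\Haa^d$. A \emph{void} is a free ball $B(y,t)$ with $y\in\mathcal N$ and $t\ge R/2-2$ an integer. Let $\tau(x)$ be the probability that $o$ and $x$ are linked.

\begin{lemma}\label{lem:tail}
{\rm(a)} The closure of every free ball of diameter more than $R$ lies in $B(y,t+3)$ for some void $B(y,t)$. The probability that $o$ lies in such a closure is at most $e^{-c\ell^2}$.

{\rm(b)} $\exp(-C\lambda e^{\rho|x|})\le\tau(x)\le C\exp(-c\lambda e^{\rho|x|})$.
\end{lemma}

\begin{proof}
Take a ball of radius $s\ge3$, a point $y\in\mathcal N$ within distance $1$ of its centre, and $t=\lfloor s\rfloor-1$. The ball contains $B(y,t)$ and its closure lies in $B(y,t+3)$. The probability in (a) is therefore at most $\sum_{t\ge R/2-2}Ce^{2\rho t}\exp(-c\lambda e^{2\rho t})\le e^{-c\ell^2}$.

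For the upper bound in (b) we may assume $\lambda e^{\rho|x|}\ge1$. If the closed ball contains $o$ and $x$ then $t\ge|x|/2-2$, and by \eqref{eq:lens} there are at most $Ce^{\rho(2t-|x|)}$ choices of $y$ for each $t$. Summing $\exp(-c\lambda e^{2\rho t})$ over these choices gives the bound. The lower bound comes from the ball with diameter $[o,x]$.
\end{proof}

In particular $\int\tau(x)\dd x$ has order $\lambda^{-2}$, and so does the same integral for short links. It follows that the link graph is almost surely locally finite. Taking $\nu=\lambda$, we see that $\Ee D=\lambda\int\tau(x)\dd x$ has order $1/\lambda$.

\section{Proofs}

\subsection{Counting paths}\label{sec:count}

A sequence $x_0,\dots,x_n$ is \emph{admissible} if every pair $x_{i-1},x_i$ has a short link and no pair $x_{i-1},x_{i+1}$ has one. Let $W(x_0,\dots,x_n)$ be the probability of this event, and put
\[
N_n:=\int W(o,x_1,\dots,x_n)\dd x_1\cdots\dd x_n,\qquad N_0:=1,\qquad\kappa:=N_2/N_1 .
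\]
So $\beta^nN_n$ is the expected number of admissible paths from $o$ through $n$ distinct black points.

Let $v:=V(R)$, which has order $\ell^4\lambda^{-2}$. Let $X_0=o,X_1,\dots$ be the random walk in which $X_{i+1}$ is uniform on $B(X_i,R)$, and let $G_j(x,y)$ be its $j$-step density. The kernel $G_1$ is symmetric and invariant under isometries. Hence, when averaging an invariant function of the walk, we may fix any one $X_i$ and run the walk from there in both directions. Also, invariant functions of stretches of the walk that share no step are independent.

A \emph{system of penalties} is a sequence of invariant functions $q_j:\Haa^d\times\Haa^d\to[0,1]$, $j\ge2$, such that
\begin{equation}\label{eq:pen}
\Ee q_j(X_0,X_j)\le(L\lambda)^{\max(2,j-1)}\qquad\text{for all }j\ge2 .
\end{equation}
Define $N_n^q$ as $N_n$, with the integrand multiplied by $\prod_{j-i\ge2}(1-q_{j-i}(x_i,x_j))$, where $x_0=o$. The aim of this subsection is the following statement.

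\begin{proposition}\label{prop:count}
We have $\kappa=N_1(1+O(L\lambda))$. For every system of penalties, including $q=0$, and uniformly in $n\ge2$,
\[
N_n^q/N_{n-1}^q=\kappa\,\big(1+O(L\lambda^2)\big).
\]
\end{proposition}

We start with some estimates for the walk.

\begin{lemma}\label{lem:walk}
For all $j\ge1$ and all points $x,y,w$:

{\rm(a)} $G_j\le(L\lambda)^j\varphi$, \ $\Ee\varphi(X_0,X_j)\le(L\lambda)^j$, \ and \ $\Ee\varphi(X_0,X_1)^2\le L\lambda^2$;

{\rm(b)} $\int_{\Lambda(x,y)}\varphi(x,w)\dd w\le L\lambda^{-1}\varphi(x,y)$;

{\rm(c)} $\Pee(w\in\Lambda(o,X_j))\le L^j\lambda^{j-1}\varphi(o,w)1_{\{|w|\le R\}}$.
\end{lemma}

\begin{proof}
We have $G_1\le v^{-1}e^{\rho R}\varphi\le L\lambda\varphi$, and $\int G_1(x,z)\varphi(z,y)\dd z\le L\lambda\varphi(x,y)$ by \eqref{eq:avg}. Iterating gives the first two bounds in (a). The third follows from \eqref{eq:conv} with $x=y$.

If $w\in\Lambda(x,y)$, there is a unit ball all of whose points are within distance $a:=R/2+1$ of both $y$ and $w$. The integral in (b) is therefore at most $C\int_{B(y,a)}\int_{B(z,a)}\varphi(x,w)\dd w\dd z$, and we apply \eqref{eq:avg} twice. Part (c) follows from (a) and (b), since $w\in\Lambda(x,y)$ if and only if $y\in\Lambda(x,w)$.
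\end{proof}

Next we couple the weights of all the stretches of $X_0,\dots,X_k$. By a \emph{pair} we mean $e=(i,i')$ with $0\le i<i'\le k$ and $i'-i\le2$. Put $\Lambda_e:=\Lambda(X_i,X_{i'})$ and order the pairs lexicographically. Given the walk, take independent Poisson processes $\Zcal^e$ of intensity $\nu$ on the sets $\Lambda_e$, and independent uniform variables $U_{ij}\in[0,1]$.

For $s<t$ define a Poisson process $\Zcal^{[s,t]}$ on the union of the sets $\Lambda_e$ with $e$ contained in $[s,t]$. At a location $w$ it agrees with $\Zcal^e$, where $e$ is the first such pair with $w\in\Lambda_e$. Let $I_{[s,t]}$ be the indicator that $X_s,\dots,X_t$ is admissible when $\Zcal^{[s,t]}$ is the set of white points, and that $U_{ij}>q_{j-i}(X_i,X_j)$ for all $i,j\in[s,t]$ with $j-i\ge2$. Then
\[
\Ee I_{[s,t]}=a_{t-s},\qquad\text{where }a_n:=N_n^q/v^n ,
\]
and the indicators of intervals that share no step are independent.

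For $j-i\ge2$, let $A_{ij}$ be the event that at least one of the following holds.
\begin{itemize}
\item[\bf I] $j=i+2$ and $\dist(X_i,X_j)\le R$.
\item[\bf II] There are pairs $e=(i,i')$ and $f=(j',j)$ with $i'\le j'$ such that $\Zcal^e\cup\Zcal^f$ meets $\Lambda_e\cap\Lambda_f$.
\item[\bf III] $U_{ij}\le q_{j-i}(X_i,X_j)$.
\end{itemize}
These events too are independent for intervals that share no step. Say that $m$ is \emph{covered} if some $A_{ij}$ with $i<m<j$ occurs.

\begin{lemma}\label{lem:cut}
If $m$ is not covered, then $I_{[s,t]}=I_{[s,m]}I_{[m,t]}$ whenever $s<m<t$.
\end{lemma}

\begin{proof}
Since {\bf I} fails, $X_{m-1},X_{m+1}$ have no short link and $\Lambda_{(m-1,m+1)}$ is empty. Since {\bf III} fails, all conditions on the $U_{ij}$ with $i<m<j$ hold. The remaining pairs lie to the left or to the right of $m$, and the left ones come first in the order. So $\Zcal^{[s,t]}$ agrees with $\Zcal^{[s,m]}$ on the domain of the latter. On the domain of $\Zcal^{[m,t]}$, the processes $\Zcal^{[s,t]}$ and $\Zcal^{[m,t]}$ can differ only at points of $(\Zcal^e\cup\Zcal^f)\cap\Lambda_e\cap\Lambda_f$ with $e$ on the left and $f$ on the right. There are no such points, since {\bf II} fails.
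\end{proof}

\begin{lemma}\label{lem:A}
$\Pee(A_{ij})\le(L\lambda)^{j-i-1}$, and $\Pee(A_{02}\cap A_{13})\le L\lambda^2$.
\end{lemma}

\begin{proof}
Case {\bf I} has probability at most $e^{\rho R}\Ee\varphi(X_0,X_2)\le L\lambda$, and case {\bf III} is bounded by \eqref{eq:pen}. In case {\bf II} there are at most four choices of $e,f$. Condition on $X_{i'},X_{j'}$ and apply Lemma~\ref{lem:walk}(c) on both sides, followed by \eqref{eq:conv} and Lemma~\ref{lem:walk}(a). This gives
\begin{equation}\label{eq:overlap}
\lambda\,\Ee\vol(\Lambda_e\cap\Lambda_f)\le L\lambda\cdot\lambda^{i'-i-1}\lambda^{j-j'-1}\,\Ee\varphi(X_{i'},X_{j'})\le(L\lambda)^{j-i-1},
\end{equation}
which proves the first claim.

For the second claim we may ignore {\bf III}, by \eqref{eq:pen}. Write $A'_{ij}$ for the event that {\bf I} or {\bf II} holds. Given $X_1,X_2$ and $\Zcal^{(1,2)}$, the events $A'_{02}$ and $A'_{13}$ are independent. Put $\phi:=\varphi(X_1,X_2)$ and $S_i:=\sum_{w\in\Zcal^{(1,2)}}\varphi(X_i,w)$. The conditional probability of $A'_{02}$ is at most $L(\phi+S_1)$. Indeed, case {\bf I} contributes at most $C\phi$ by \eqref{eq:lens}, the points of $\Zcal^{(0,1)}$ contribute at most $L\phi$ by Lemma~\ref{lem:walk}(b),(c), and the points of $\Zcal^{(1,2)}$ contribute at most $LS_1$ by Lemma~\ref{lem:walk}(c). The same holds for $A'_{13}$ with $S_2$.

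By the Mecke formula, Lemma~\ref{lem:walk}(b) and \eqref{eq:conv},
\[
\Ee(S_i\mid X_1,X_2)\le L\phi,\qquad\Ee(S_1S_2\mid X_1,X_2)\le L\phi^2+L\lambda\phi .
\]
Hence $\Pee(A'_{02}\cap A'_{13})\le L\,\Ee(\phi^2+\lambda\phi)\le L\lambda^2$.
\end{proof}

For later use we note that this proof also shows
\begin{equation}\label{eq:A02}
\Pee(A'_{02}\mid X_1,X_2)\le L\varphi(X_1,X_2),\qquad\Pee(A'_{02}\mid X_0,X_1)\le L\varphi(X_0,X_1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
For $S\subseteq\{1,\dots,k-1\}$, let $I^S$ be the product of the $I_{[s,t]}$ over the intervals into which $S$ cuts $[0,k]$. Define
\[
b_k:=\Ee\sum_S(-1)^{|S|}I^S=\sum_{m\ge1}(-1)^{m-1}\sum_{\substack{k_1+\dots+k_m=k\\k_1,\dots,k_m\ge1}}a_{k_1}\cdots a_{k_m}.
\]
As formal power series, $\sum_{k\ge1}b_kz^k=1-1/\sum_{n\ge0}a_nz^n$. Thus
\begin{equation}\label{eq:renewal}
a_n=\sum_{k=1}^nb_ka_{n-k},\qquad b_1=a_1,\qquad b_2=a_2-a_1^2 .
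\end{equation}

If some $m$ is not covered, then the terms for $S$ and $S\cup\{m\}$ cancel, by Lemma~\ref{lem:cut}. So $|b_k|$ is at most $2^{k-1}$ times the probability that all of $1,\dots,k-1$ are covered. In that event choose a minimal covering family $A_{i_1j_1},A_{i_2j_2},\dots$, with $i_1<i_2<\cdots$. By minimality $j_1<j_2<\cdots$ and $j_r\le i_{r+2}$. There are therefore at most $4^{k+1}$ possible families. In each of them the events with odd $r$ are independent, and so are those with even $r$. For one of the two parities, $\sum_r(j_r-i_r-1)\ge\lceil(k-1)/2\rceil$. Lemma~\ref{lem:A} now gives
\[
|b_2|\le L\lambda,\qquad|b_k|\le(L\lambda)^{\max(2,(k-1)/2)}\quad(k\ge3).
\]
For $k=3$ we used that the minimal families are $\{A_{03}\}$ and $\{A_{02},A_{13}\}$.

Recall that $a_1=N_1/v\ge1/L$, and put $r_n:=a_n/a_{n-1}$. If $r_1,\dots,r_{n-1}\ge a_1/2$, then \eqref{eq:renewal} gives
\[
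|r_n-a_1|\le\sum_{k\ge2}|b_k|(2/a_1)^{k-1}\le L\lambda .
\]
By induction this holds for all $n$. Using \eqref{eq:renewal} once more, for $n\ge2$ we get
\[
r_n=a_1+\frac{b_2}{r_{n-1}}+O(L\lambda^2)=a_1+\frac{b_2}{a_1}+O(L\lambda^2)=\frac{a_2}{a_1}+O(L\lambda^2).
\]
The penalties do not change $a_1$, and they change $a_2$ by at most $L\lambda^2$. Both claims follow.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:ub}
For a suitable $L$, if $\beta\kappa\ge1+L\lambda^2$ then percolation has positive probability.
\end{proposition}

Let $M$ be given by the Morse lemma for our value of $R$. For points $x,y$ at distance $t$, let $f(t)$ be the probability that there is a path of black points joined by short links that stays within distance $M$ of $[x,y]$, begins within distance $R$ of $x$, and ends within distance $R$ of $y$.

\begin{lemma}\label{lem:tube}
For a suitable $L$, if $\beta\kappa\ge1+L\lambda^2$ then $\limsup_{t\to\infty}e^{2\rho t}f(t)=\infty$.
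\end{lemma}

\begin{proof}
A \emph{detour} from $x$ to $y$ is a sequence from $x$ to $y$ with at least two steps, each of length at most $R$, whose inner points are distinct black points. Since $\beta v\le L$, the probability $q(x,y)$ that a detour exists satisfies
\[
q(x,y)\le\sum_{m\ge2}\beta^{m-1}v^mG_m(x,y)\le L\varphi(x,y).
\]
Let $q_j(x,y):=1$ if $j\ge3$ and $\dist(x,y)\le R+j$, and $q_j(x,y):=q(x,y)$ otherwise. By Lemma~\ref{lem:walk}(a), we have $\Ee q(X_0,X_j)\le(L\lambda)^j$ and $\Pee(|X_j|\le R+j)\le e^{\rho(R+j)}(L\lambda)^j$. Hence \eqref{eq:pen} holds.

Call an admissible path $x_0=o,x_1,\dots,x_n$ through distinct black points \emph{clean} if
\begin{itemize}
\item $\dist(x_i,x_j)>R+j-i$ whenever $j-i\ge3$, and
\item no $x_i,x_j$ with $j-i\ge2$ are joined by a detour whose inner points are off the path.
\end{itemize}
Admissibility depends on the white points only. So the Mecke formula and Harris' inequality for the black points show that the expected number of clean paths of length $n$ is at least $\beta^nN_n^q$. This grows exponentially in $n$, by Proposition~\ref{prop:count}.

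Distinct clean paths of length $n$ have distinct endpoints. To see this, suppose that $(x_i)$ and $(x_i')$ have the same endpoint and first separate after $x_i=x_i'$. Let $x'_{i+m}=x_j$ be the next point of the second path that lies on the first, so that $j>i$. A clean path has no short link between non-consecutive points. Applied to the first path this excludes $m=1$, and applied to the second it excludes $j=i+1$. But then $x_i',\dots,x'_{i+m}$ is a forbidden detour for the first path.

By the Morse lemma a clean path stays within distance $M$ of $[o,x_n]$. We apply the Mecke formula to the endpoint and keep only the subpath $x_1,\dots,x_{n-1}$. For $n\ge2$ this gives
\[
\beta^nN_n^q\le\beta\int_{B(o,nR)}f(|y|)\dd y\le C\beta nR\,\sup_te^{2\rho t}f(t).
\]
So the supremum is infinite, and the lemma follows because $f\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
We work in the half-space model $\mathbb R^{d-1}\times(0,\infty)$. Put $r:=2M+2R+d$ and $K:=4e^r$. By Lemma~\ref{lem:tube} we can fix $t>2r$ such that
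\begin{equation}\label{eq:super}
(e^t/K)^{d-1}f(t)\,e^{-\nu V(r)}>1 .
\end{equation}

Define a tree with root $(0,1)$. The children of $z=(x,h)$ are the points $z'=(x',h')$ with $h'=e^{-t}h$, $x'\in x+Kh'\mathbb Z^{d-1}$ and $\|x'-x\|_\infty\le h$. There are at least $(e^t/K)^{d-1}$ of them. By induction, distinct nodes at height $h$ have horizontal $\|\cdot\|_\infty$-distance at least $Kh$. Their \emph{columns} $\{(\xi,\eta):\|\xi-x\|_\infty<Kh/2\}$ are therefore disjoint. Let $Q_z$ be the part of the column of $z$ with $h'<\eta<h$, and let $B_z:=B(z,r)$. The column of $z$ contains $B_z$ and the balls $B_{z'}$ of all its children.

Call the child $z'$ \emph{open} if $B_{z'}$ is free and, after the white points in $B_z$ are deleted, there is a path of black points joined by short links that goes from $B_z$ to $B_{z'}$ and whose $R$-neighbourhood lies in $Q_z$.

Consider a path as in the definition of $f(t)$, for the vertical segment from $(x',h)$ to $z'$. Keep the part strictly between its last point of height at least $e^{-R}h$ and the first subsequent point of height at most $e^Rh'$. This part starts in $B_z$, ends in $B_{z'}$, and has its $R$-neighbourhood in $Q_z$. Deleting white points preserves links, so $z'$ is open with probability at least $f(t)e^{-\nu V(r)}$.

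The set of open children of $z$ is determined by the black points in $Q_z$ and the white points in $(Q_z\cup\bigcup_{z'}B_{z'})\setminus B_z$. For different $z$ these regions are disjoint and congruent. So the open nodes connected to the root form a Galton-Watson tree, which is supercritical by \eqref{eq:super}. With positive probability it is infinite and, independently, the ball around the root is free. Along an infinite line of descent all the balls $B_z$ are then free, so the paths consist of true links. Consecutive paths are joined, since any two points in a free ball are linked.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lb}
For a suitable $L$, if $\beta\kappa\le1-L\lambda^2$ then almost surely there is no percolation.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:count} we may assume that
\begin{equation}\label{eq:sub}
\beta^kN_k\le L(1-\lambda^2)^k\qquad\text{for all }k\ge0 .
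\end{equation}
Hence almost surely there is no infinite admissible black path. Also, by the Borel-Cantelli lemma, each bounded set meets $B(y,t+3R)$ for only finitely many voids $B(y,t)$.

Suppose that percolation occurs. Being locally finite, the link graph then contains an infinite induced path $x_0,x_1,\dots$. Call $i$ \emph{bad} if $x_i\in B(y,t+R+3)$ for some void $B(y,t)$, and \emph{good} otherwise. By Lemma~\ref{lem:tail}(a), all links at a good point are short. So there are infinitely many bad indices.

To each $i$ we assign a ball $K_i$ containing $x_i$ and $x_{i+1}$. For good $i$ it is the closed ball of radius $R$ about $x_i$, which meets no void. For bad $i$ it is $B(y,t+3R)$ for a suitable void $B(y,t)$. Such a void exists by the definition of badness if the link $x_ix_{i+1}$ is short, and by Lemma~\ref{lem:tail}(a) if it is not. Each bounded set meets $K_i$ for only finitely many $i$.

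Put $s_1:=0$. Given $s_j$, let $u_j$ be the first bad index with $u_j\ge s_j$, and let $T_j$ be the union of the $K_i$ with $s_j\le i\le u_j$. Let $s_{j+1}$ be the last index $i$ for which $K_i$ meets $T_j$; note that $s_{j+1}>u_j$. The $j$-th \emph{chunk} consists of the possibly empty path $P_j:=(x_i)_{s_j<i<u_j}$, followed by the void $B_j$ assigned to $u_j$. The ball $K_i$ misses $T_j$ whenever $i>s_{j+1}$, and $T_j$ lies within distance $5R$ of $P_j\cup B_j$. Therefore:
\begin{itemize}
\item[(i)] The $P_j$ are admissible black paths. Their $R$-neighbourhoods are disjoint from each other and from all of $B_1,B_2,\dots$.
\item[(ii)] The balls $B_j$ are free, and $B_j\cap B_{j'}=\emptyset$ if $|j-j'|\ge2$.
\item[(iii)] If $P_j$ is nonempty, then $B_j$ is within distance $10R$ of its last point. The first point of $P_j$ (or the ball $B_j$, if $P_j$ is empty) is within distance $10R$ of the previous chunk.
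\end{itemize}
For $j=1$, the previous chunk is taken to be a unit ball containing $x_0$, chosen from a fixed countable cover of $\Haa^d$.

Fix this unit ball. We bound the expected number of sequences of $m$ chunks that satisfy (i)--(iii). Given the positions of all the paths and balls, with $t_j$ the radius of $B_j$, the required events for the white points have probability at most
\[
\prod_{j\le m}W(P_j)\,e^{-\nu V(t_j)/2},
\]
where $W(\emptyset):=1$. This uses the disjointness in (i), and the fact that no point lies in three of the balls.

If a chunk has $k$ path points and a void of radius $t$, its $10R$-neighbourhood can be covered by $\lambda^{-C}(k+1)e^{2\rho t}$ unit balls. Moreover, at most $\lambda^{-C}e^{2\rho t}$ balls of radius $t$ with centre in $\mathcal N$ come within distance $10R$ of a given unit ball. We apply the Mecke formula and integrate out the chunks from last to first, using \eqref{eq:sub}. The expected number of sequences is then at most $\lambda^{-C}\Theta^m$, where
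\[
\Theta:=\lambda^{-C}\sum_{k\ge0}(k+1)(1-\lambda^2)^k\sum_{t\ge R/2-2}e^{4\rho t}e^{-\nu V(t)/2}\le\lambda^{-C}e^{-c\ell^2}<\frac12 .
\]
So almost surely there is no infinite sequence of chunks, and hence no percolation.
\end{proof}

\subsection{Returning to the tessellation}\label{sec:back}

We now keep $R$ fixed and regard $N_1,N_2,\kappa$ as functions of the white intensity $\nu\in[\lambda/2,\lambda]$. Let $Y'$ be the number of ordered pairs that are adjacent in $\Zcal$ but not in $\Zcal\cup\{o\}$. An empty ball with such a pair on its boundary contains $o$. Shrinking it shows that both points are neighbours of $o$. So $Y-Y'$ counts the ordered pairs of distinct neighbours of $o$ that are not adjacent in $\Zcal$.

Given distinct $x,z\in\Zcal$, treat the remaining points as white. Then $(x,z)$ is counted by $Y-Y'$ if and only if $x$ and $z$ are linked to $o$ but not to each other. Indeed, under the latter condition a free ball for $o,x$ cannot contain $z$, and a free ball for $o,z$ cannot contain $x$. The converse is clear. By the Mecke formula, with white intensity $\lambda$,
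\begin{align}
\Ee Y-\Ee Y'&=\lambda^2\iint\Pee(\text{$x,z$ are linked to $o$ but not to each other})\dd x\dd z,\label{eq:Y}\\
\Ee Y'&=\lambda^2\iint\Pee(\text{$x,z$ are linked, but not after a white point is added at $o$})\dd x\dd z.\label{eq:Yprime}
\end{align}

\begin{lemma}\label{lem:convert}
{\rm(a)} $\lambda N_1(\lambda)=\Ee D+O(\lambda^{10})$ and $\lambda^2N_2(\lambda)=\Ee Y-\Ee Y'+O(\lambda^{10})$.

{\rm(b)} $\Ee Y'\le L/\lambda$ and $N_1(\nu)=N_1(\lambda)+(p/\lambda)\Ee Y'+O(L)$.

{\rm(c)} $\kappa(\nu)-N_1(\nu)=\kappa(\lambda)-N_1(\lambda)+O(L)$.
\end{lemma}

\begin{proof}
Replace links by short links in \eqref{eq:Y} or \eqref{eq:Yprime}. The event can change only if both $x$ and $z$ are linked to $o$, and one of $o,x,z$ lies in the closure of a free ball of diameter more than $R$. By Lemma~\ref{lem:tail}, this has probability at most $(\tau(x)\tau(z))^{1/3}e^{-c\ell^2}$, whose integral is $O(\lambda^{10})$. The same argument applies to $\Ee D$. This proves (a).

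By isometry invariance, in the short-link version of \eqref{eq:Yprime} we may fix $x$ and integrate over $z$ and the added point. Together with \eqref{eq:russo} and \eqref{eq:volLambda}, this shows that $\Ee Y'=-\lambda^2N_1'(\lambda)+O(\lambda^{10})$ and
\[
|N_1'|\le L\lambda^{-2}\int_{B(o,R)}\varphi(o,z)\dd z\le L\lambda^{-3},\qquad
|N_1''|\le L\lambda^{-4}\int_{B(o,R)}\varphi(o,z)^2\dd z\le L\lambda^{-4}.
\]
Since $\lambda-\nu=\beta\le L\lambda^2$, Taylor's formula gives (b).

For (c), take $q=0$ in Section~\ref{sec:count}, so that $\kappa-N_1=vb_2/a_1$. We know that $|b_2|\le L\lambda$, that $a_1\ge1/L$, and that $a_1(\nu)-a_1(\lambda)=O(L\lambda)$. It therefore suffices to prove $b_2(\nu)-b_2(\lambda)=O(L\lambda^2)$.

Obtain each process $\Zcal^e$ of intensity $\lambda$ from that of intensity $\nu$ by adding extra points of intensity $\beta$. By Lemma~\ref{lem:cut}, the variable $I_{[0,2]}-I_{[0,1]}I_{[1,2]}$ can change in only two cases. The first is that an extra point lies in $\Lambda_{(0,1)}\cap\Lambda_{(1,2)}$. This has probability at most $L\lambda^2$, by \eqref{eq:overlap}. The second is that $A'_{02}$ holds at intensity $\nu$ and there is at least one extra point. By \eqref{eq:volLambda}, this has probability at most
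\[
L\,\Ee\Big[1_{A'_{02}}\big(\varphi(X_0,X_1)+\varphi(X_1,X_2)\big)+\varphi(X_0,X_2)\Big],
\]
which is at most $L\lambda^2$ by \eqref{eq:A02} and Lemma~\ref{lem:walk}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_*:=\Ee D/\Ee Y$. By Lemma~\ref{lem:convert} and the first claim of Proposition~\ref{prop:count}, we have $1/p_*=\Ee D+O(L)$. Thus $p_*$ has order $\lambda$ and $p_*=1/\Ee D+O(L\lambda^2)$. Lemma~\ref{lem:convert} also gives
\[
\beta\kappa(\nu)=p\,\frac{\Ee Y-\Ee Y'}{\Ee D}+p^2\,\Ee Y'+O(L\lambda^2)
=\frac p{p_*}+p\Big(p-\frac1{\Ee D}\Big)\Ee Y'+O(L\lambda^2).
\]
Uniformly for $|p-p_*|\le\lambda^2$, this equals $p/p_*+O(L\lambda^2)$. Percolation is monotone in $p$, so Propositions~\ref{prop:ub} and~\ref{prop:lb} give $p_c=p_*(1+O(L\lambda^2))$.
\end{proof}

\subsection{The logarithmic term}\label{sec:log}

From now on the white intensity is $\lambda$. Let $F_x$ be the indicator that $o$ and $x$ are linked, and put
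\[
\Delta:=\lambda^2\iint\Pee(\text{$o,x,z$ are pairwise linked})\dd x\dd z .
\]
By \eqref{eq:lens}, the pairs $(x,z)$ for which all three distances are at most $a$ have measure at most $Ce^{3\rho a}$. Sort the pairs by the largest of the three distances and apply Lemma~\ref{lem:tail}(b) to that side. This gives $\Delta=O(1/\lambda)$. Since $\Ee Y'\le\Delta$, equation \eqref{eq:Y} yields
\begin{equation}\label{eq:Ycov}
\Ee Y=(\Ee D)^2+\lambda^2\iint\Cov(F_x,F_z)\dd x\dd z+O(1/\lambda).
\end{equation}

We describe a point $w$ by its direction from $o$ and by the angle $\alpha(w)\in(0,\pi/2)$ with $\cos\alpha(w)=\tanh(|w|/2)$. Note that $\alpha(w)$ has order $e^{-|w|/2}$. In these coordinates the volume element is $m(\alpha)\dd\alpha\dd u$, where $\mathrm du$ is the area measure on directions and
\[
m(\alpha):=2^d\cos^{d-1}\alpha\,/\sin^{2d-1}\alpha .
\]
Consider a ball with $o$ on its boundary, whose centre is at distance $t$ from $o$ in direction $u'$. By the cosine rule, it contains $w$ if and only if
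\begin{equation}\label{eq:inball}
\tanh t\cdot\cos\angle(w,u')>\cos\alpha(w).
\end{equation}
Put $H_u^\delta:=\{w:\angle(w,u)<\alpha(w)+\delta\}$, so that $H_u^0$ is a horoball. Let $\Omega(\theta)$ be the volume of $H_u^0\cap H_{u'}^0$ when $u,u'$ make an angle $\theta$. Finally, let $\eps:=\lambda^{1/(d-1)}$.

\begin{lemma}\label{lem:cov}
Let $\theta:=\angle xoz$ and $\theta_0:=8\max(\alpha(x),\alpha(z),\eps)$. If $\theta\ge\theta_0$, then
\[
\Cov(F_x,F_z)=\tau(x)\tau(z)\Big(\lambda\Omega(\theta)+O\big(\lambda\theta_0\theta^{-d}+\lambda^2\theta^{2-2d}\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $u$ be the direction of $x$. If $o$ and $x$ both lie on the boundary of a ball, then \eqref{eq:inball} holds with equality for $w=x$. Hence $\angle(u,u')\le\alpha(x)$ and $\tanh t\ge\cos\alpha(x)$. Using $\cos a\cos b\ge\cos(a+b)$ for $a,b\in[0,\pi/2]$, we see that the ball contains $H_u^{-\delta}$ and is contained in $H_u^\delta$, where $\delta:=\theta_0/4$. The same holds for $z$ and its direction $\tilde u$.

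Put $O^\pm:=H_u^{\pm\delta}\cap H_{\tilde u}^{\pm\delta}$ and $\mu^\pm:=\lambda\vol O^\pm$. Every $w\in O^+$ has $\alpha(w)>\theta/4\ge\delta$. Therefore
\[
\mu^+\le C\lambda\int_{\theta/4}^\infty\alpha^{1-2d}\alpha^{d-1}\dd\alpha\le C\lambda\theta^{1-d}\le C,\qquad
\mu^+-\mu^-\le C\lambda\int_{\theta/4}^\infty\alpha^{1-2d}\alpha^{d-2}\delta\dd\alpha\le C\lambda\delta\theta^{-d}.
\]
Let $F_x^0,F_z^0$ be the values of $F_x,F_z$ after the points in $O^+$ are deleted. They are independent of each other and of the points in $O^+$. Moreover
\[
1_{\{O^+\text{ has no point}\}}F_x^0\le F_x\le1_{\{O^-\text{ has no point}\}}F_x^0,
\]
and likewise for $z$. It follows that
\[
e^{2\mu^--\mu^+}\le\frac{\Ee F_xF_z}{\tau(x)\tau(z)}\le e^{2\mu^+-\mu^-}.
\]
Since $\mu^-\le\lambda\Omega(\theta)\le\mu^+$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By Lemma~\ref{lem:tail}(b), $\tau(x)\le C\exp(-c(\eps/\alpha(x))^{d-1})$. Hence
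\begin{equation}\label{eq:moment}
\lambda\int\tau(x)^{1/2}\big(1+\alpha(x)/\eps\big)^{d-1}\dd x=O(\lambda\eps^{2-2d})=O(1/\lambda).
\end{equation}
In \eqref{eq:Ycov} we first fix $|x|$ and $|z|$, and average over independent uniform directions. The angle $\theta$ has density at most $C\theta^{d-2}$.

For $\theta<\theta_0$ we use $|\Cov(F_x,F_z)|\le(\tau(x)\tau(z))^{1/2}$. This range has probability at most $C\lambda(\theta_0/\eps)^{d-1}$, so it contributes $O(1/\lambda)$ by \eqref{eq:moment}. Over the range $\theta\ge\theta_0$, the $O(\cdot)$ term in Lemma~\ref{lem:cov} has average $O(\lambda)$. So it too contributes $O(1/\lambda)$.

It remains to average $\Omega(\theta)1_{\{\theta\ge\theta_0\}}$. A spherical cap of radius $\alpha$ has normalised measure
\[
\sigma(\alpha)=\frac{\omega_{d-1}\,\alpha^{d-1}}{(d-1)\,\omega_d}\big(1+O(\alpha^2)\big).
\]
Two uniform directions in this cap make an angle less than $\theta_0$ with probability $O((\theta_0/\alpha)^{d-1})$, and they always do so if $\alpha<\theta_0/2$. By Fubini's theorem the average is therefore
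\[
\omega_d\int_{\min(\theta_0,1)}^{1}m(\alpha)\sigma(\alpha)^2\dd\alpha+O(1)
=\frac{2^d\omega_{d-1}^2}{(d-1)^2\omega_d}\log\frac1{\theta_0}+O(1)
=\gamma_d\,\ell+O\big(\log(\theta_0/\eps)\big).
\]
By \eqref{eq:moment}, the last error term again contributes $O(1/\lambda)$. We conclude that
\[
\Ee Y=(\Ee D)^2\big(1+\gamma_d\lambda\ell+O(\lambda)\big),
\]
and Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\subsection{The third term in the plane}\label{sec:plane}

Let $d=2$. Almost surely the geodesic segments between adjacent points triangulate the plane, and the faces are the triangles inscribed in empty circles \cite{BS}. Two neighbours of $o$ that are consecutive in the cyclic order are adjacent. If two non-consecutive neighbours are adjacent, then they form a triangle with $o$ that has a Poisson point in its interior. Triangles have area at most $\pi$, so by the Mecke formula the expected number of such pairs is at most $\pi\lambda\Delta=O(1)$. Thus Theorem~\ref{thm:main} becomes
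\begin{equation}\label{eq:planar}
\frac1{p_c}=\frac{\Ee[D(D-3)]}{\Ee D}+O(L\lambda).
\end{equation}
Here $D(D-3)$ is the number of ordered pairs of faces at $o$ that have no other vertex in common.

Describe two points $x_1,x_2$ on a circle through $o$ by the radius $t$ of the circle, the direction $u$ of its centre, and the central angles $2\zeta_1,2\zeta_2\in(0,2\pi)$ from $o$ to $x_1,x_2$. Then
\begin{equation}\label{eq:BP}
\mathrm dx_1\dd x_2=16\sinh^3t\,\sin\zeta_1\sin\zeta_2\,|\sin(\zeta_2-\zeta_1)|\dd\zeta_1\dd\zeta_2\dd t\dd u .
\end{equation}
To see this, map each $w$ to the vector $w^*\in\mathbb R^2$ with the same direction and with length $1/\cos\alpha(w)$, as in \cite{GKT}. The area element becomes $4(\|w^*\|^2-1)^{-2}\dd w^*$. By \eqref{eq:inball} the circle becomes a line at distance $h=\coth t$ from the origin, on which $x_i^*$ has coordinate $y_i=-\cot\zeta_i/\sinh t$. Now \eqref{eq:BP} follows from the Euclidean identity $\mathrm dx_1^*\dd x_2^*=|y_1-y_2|\dd y_1\dd y_2\dd h\dd u$.

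Put $s:=\cosh t$. Integrating \eqref{eq:BP} over $0<\zeta_1<\zeta_2<\zeta$ gives $8J(\zeta)(s^2-1)\dd s\dd u$, where
\[
J(\zeta):=\tfrac12\zeta+\tfrac14\zeta\cos2\zeta-\tfrac38\sin2\zeta .
\]
The function $J$ is increasing on $[0,\pi]$, and $J(\pi-\xi)=3\pi/4+O(\xi^2)$. In particular
\[
\Ee D=16\pi\lambda^2J(\pi)\int_1^\infty(s^2-1)e^{-2\pi\lambda(s-1)}\dd s=6+\frac3{\pi\lambda},
\]
which is Isokawa's formula.

To state the constant, for $y,\sigma,\sigma'>0$ define $\xi,\xi'\in(0,\pi)$ by
\begin{equation}\label{eq:xilimit}
\cot\xi=\frac\sigma{2y}\big(y^2+\sigma'^{-2}-\sigma^{-2}\big),\qquad
\cot\xi'=\frac{\sigma'}{2y}\big(y^2+\sigma^{-2}-\sigma'^{-2}\big),
\end{equation}
and put
\[
g(y):=\frac{4\pi^4}9\int_0^\infty\!\!\int_0^\infty\sigma^2\sigma'^2J(\pi-\xi)J(\pi-\xi')\,e^{-(\pi-\xi)\sigma-(\pi-\xi')\sigma'}\dd\sigma\dd\sigma',
\]
\begin{equation}\label{eq:cstar}
c_*:=-\frac{\pi^2}3-\frac23\int_0^\infty\Big(g(y)-1-\frac4{1+y}\Big)\dd y .
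\end{equation}
The proof below shows that this integral converges.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take two circles through $o$ with radii $t,t'$, and put $s=\cosh t$, $s'=\cosh t'$. Their centres form a triangle with $o$. Let $\theta$ be its angle at $o$, and let $\xi,\xi'$ be its angles at the centres. Then
\begin{equation}\label{eq:xi}
\cot\xi=(\sinh t\coth t'-s\cos\theta)/\sin\theta,
\end{equation}
and symmetrically for $\xi'$. The arc of the first circle that lies outside the second disc starts at $o$ and has central angle $2(\pi-\xi)$. The union of the discs consists of two sectors and two copies of the triangle. From this we find that their intersection has area $A:=2(\xi s+\xi's'+\theta-\pi)$.

The Mecke formula for four points now gives
\[
\frac{\Ee[D(D-3)]}{(\Ee D)^2}=\frac1\pi\int_0^\pi\Phi(\theta)\dd\theta,\qquad
\Phi(\theta):=\Big\langle\frac{J(\pi-\xi)J(\pi-\xi')}{J(\pi)^2}\,e^{\lambda A}\Big\rangle .
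\]
Here $\langle\cdot\rangle$ is the average over independent $s,s'>1$ with density proportional to $(s^2-1)e^{-2\pi\lambda s}$.

First let $\theta\ge\lambda$, and put $\eta:=(s\theta)^{-2}+(s'\theta)^{-2}$. If $\eta$ is below a small constant, then \eqref{eq:xi} gives $\xi s=\cot(\theta/2)(1+O(\eta))$, and similarly for $\xi's'$. Hence
\[
A=\Omega(\theta)+O(\eta/\theta),\qquad\Omega(\theta)=4\cot(\theta/2)+2\theta-2\pi,
\]
where the formula for $\Omega$ follows by letting $s,s'\to\infty$. The quantity being averaged is then $1+\lambda\Omega(\theta)+O(\eta+\lambda^2/\theta^2)$. This estimate holds for larger $\eta$ as well, because $\lambda A\le\lambda\Omega(\theta)\le C$. Since $\langle s^{-2}\rangle=O(\lambda^2)$, we obtain
\begin{equation}\label{eq:far}
\Phi(\theta)=1+\lambda\Omega(\theta)+O(\lambda^2/\theta^2)\qquad(\theta\ge\lambda).
\end{equation}

Next substitute $\theta=2\lambda y$, $s=\sigma/(2\lambda)$ and $s'=\sigma'/(2\lambda)$. As $\lambda\searrow0$, the angles in \eqref{eq:xi} tend to those in \eqref{eq:xilimit}. The union of two discs is at least as large as either of them, so the integrand is dominated by $C\sigma^2\sigma'^2e^{-\pi(\sigma+\sigma')/2}$. Thus $\Phi$ is bounded and $\Phi(2\lambda y)\to g(y)$. By \eqref{eq:far}, $g(y)=1+4/y+O(y^{-2})$ for $y\ge1$, so the integral in \eqref{eq:cstar} converges.

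For fixed $K\ge1$ we split the integral over $\theta$ at $2\lambda K$. As $\lambda\searrow0$,
\[
\frac1\lambda\int_0^\pi(\Phi(\theta)-1)\dd\theta=2\int_0^K(g(y)-1)\dd y+8\log\frac1{\lambda K}-\pi^2+O(1/K)+o(1).
\]
Let $K\to\infty$, and use \eqref{eq:planar} and Isokawa's formula. This gives
\[
\frac1{p_c}=\frac3{\pi\lambda}+\frac{24}{\pi^2}\,\ell+3+\frac6{\pi^2}\int_0^\infty\Big(g(y)-1-\frac4{1+y}\Big)\dd y+o(1).
\]
Taking reciprocals proves the theorem.
\end{proof}

\section{Suggestions for further work}\label{sec:further}

We have not found a closed form for $c_*$, and for $d\ge3$ we have not identified the $O(\lambda)$ term in Theorem~\ref{thm:log}. By Theorem~\ref{thm:main}, both are questions about the neighbourhood of the typical point alone. Going beyond Theorem~\ref{thm:main} should require accounting for cycles of length four, which we expect to affect $p_c$ at order $\lambda^3$, up to logarithms.

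\begin{problem}
For $d=2$, does $p_c(\lambda)$ have an asymptotic expansion to all orders in the functions $\lambda^j\log^k(1/\lambda)$?
\end{problem}

Benjamini and Schramm \cite{BS} conjectured that $p_c(\lambda)$ is strictly increasing, and Hansen and M\"uller \cite{HM} conjectured that it is differentiable. Our results do not prove either statement, even for small $\lambda$. In that range one might try to extend the renewal equation \eqref{eq:renewal} to an exact equation for $p_c$.

\end{document}
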